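\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1}  }}{\hfill$\Box$\bigskip}

\begin{document}

\title{The maximum spectral radius of connected graphs\\ of given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle two extremal problems about the spectral radius $\mu(G)$ of a
connected graph $G$ of order $n$ and size $m$:

(a) If $\mu(G)$ is as large as possible for the given $n$ and $m$, then $G$ has
a vertex adjacent to all others, and the remaining edges form a star or a
quasi-complete graph. A single threshold decides which of the two occurs. This
solves, for all $n$ and $m$, a problem raised by Brualdi and Solheid in 1986.

(b) For every $n\geq10$, the difference $\mu(G)-2m/n$ is largest precisely when
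$G$ is a clique of order $\lceil n/2\rceil+1$ with pendant edges attached to
one of its vertices.\bigskip

\textbf{Keywords: }\textit{spectral radius, connected graph, Brualdi--Solheid
problem, threshold graph, irregularity}
\end{abstract}

\section{Introduction}

For undefined terms see \cite{Bol98}. We denote by $\mu(G)$ the largest
adjacency eigenvalue of $G$, by $G\vee H$ the join of $G$ and $H$, and by $[k]$
the set $\{1,\ldots,k\}$.

Every graph of order $n$ and size $m$ satisfies $\mu(G)\geq2m/n$ \cite{CoSi57},
and Nikiforov \cite{Nik07} estimated how close to this bound an irregular graph
can be. Here we ask how large $\mu(G)$ can be for given $n$ and $m$.

Given $e\geq0$, write
\[
e=\binom{k}{2}+t,\qquad0\leq t<k.
\]
The \emph{quasi-complete graph} $C_{e}$ consists of a clique on $[k]$ and a
vertex $k+1$ joined to $[t]$. Let $S_{e}$ be the star with center $1$ and
leaves $2,\ldots,e+1$. Confirming a conjecture of Brualdi and Hoffman
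\cite{BrHo85}, Rowlinson \cite{Row88} proved that $C_{m}$ has the largest
spectral radius among the graphs of size $m$. For connected graphs of order $n$
there is Hong's bound $\mu(G)\leq\sqrt{2m-n+1}$ \cite{Hon88}, which is attained
only by stars and complete graphs. Brualdi and Solheid \cite{BrSo86} asked for
the exact maximum.

Put $m=n-1+e$. Let $D_{n,e}$ and $V_{n,e}$ be the graphs of order $n$ obtained
by padding $C_{e}$ and $S_{e}$, respectively, with isolated vertices to order
$n-1$ and then taking the join with $K_{1}$. The graph $V_{n,e}$ exists only if
$n\geq e+2$. In \cite{BrSo86} it was shown that the extremal graphs are
threshold graphs, and the first few values of $e$ were treated. Cvetkovi\'{c}
and Rowlinson \cite{CvRo88} proved that $V_{n,e}$ is extremal if $e\geq4$ is
fixed and $n$ is large. Bell \cite{Bel91} solved the case $t=0$, and Olesky,
Roy and van den Driessche \cite{ORD02} the case $t=k-1$. Aouchiche et al.\
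\cite{ABC08} conjectured that one of $D_{n,e}$ and $V_{n,e}$ is always
extremal. The best result known to us is due to Damnjanovi\'{c} \cite{Dam25},
who solved the problem for $e\leq130$ and for $n\geq e+2+13\sqrt{e}$. We solve
it in general.

\begin{theorem}
\label{th1}Let $0\leq e\leq\binom{n-1}{2}$. Among the connected graphs of order
$n$ and size $n-1+e$, only $D_{n,e}$ and $V_{n,e}$ can have maximum spectral
radius. If $e\leq3$, the maximum is attained only by $D_{n,e}$. If $e\geq4$,
there is a real number $n_{e}\geq e+2$ such that the maximum is attained

(i) only by $D_{n,e}$ if $n<n_{e}$;

(ii) by both graphs if $n=n_{e}$;

(iii) only by $V_{n,e}$ if $n>n_{e}$.
\end{theorem}

The number $n_{e}$ is given by (\ref{ne}) below. The two candidates have been
compared with each other before (see \cite{Bel91} and \cite{Dam25}); the new
point is that no third graph competes with them.

Next, we let the size vary. Collatz and Sinogowitz \cite{CoSi57} proposed
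$\mu(G)-2m/n$ as a measure of irregularity and asked which graphs maximize it.
For $2\leq q\leq n$, the \emph{pineapple} $P_{n,q}$ is a $K_{q}$ with $n-q$
pendant edges attached to one of its vertices. It was conjectured in
\cite{ABC08} that $P_{n,\lceil n/2\rceil+1}$ is the most irregular connected
graph of order $n\geq10$. Tait and Tobin \cite{TaTo17} proved that the extremal
graph is a pineapple when $n$ is sufficiently large. Theorem \ref{th1} leads to
the full conjecture.

\begin{theorem}
\label{th2}Let $n\geq10$. Among the connected graphs $G$ of order $n$, the
maximum of $\mu(G)-2m/n$, where $m$ is the size of $G$, is attained only by
$P_{n,\lceil n/2\rceil+1}$.
\end{theorem}

To prove Theorem \ref{th1} we remove the dominating vertex and study the walk
generating function of what is left. We compare graphs by a resolvent version
of the two-eigenvector identity of Rowlinson \cite{Row88}. The main step shows
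that a threshold graph can gain on $C_{e}$ only when the star does, and then it
gains less than the star.

\section{Proofs}

Let $F$ be a graph whose vertices are positive integers, let $A_{F}$ be its
adjacency matrix, and let $\lambda>\mu(F)$. The \emph{weights} of $F$ are the
entries of
\[
\mathbf{y}=(\lambda I-A_{F})^{-1}\mathbf{1}=\sum_{j\geq0}\lambda^{-j-1}
A_{F}^{j}\mathbf{1};\qquad\text{thus}\qquad\lambda y_{i}=1+\sum_{j\sim i}y_{j}.
\]
They are positive and decrease with $\lambda$. Set
\[
s(F)=s_{\lambda}(F)=\sum_{i}(\lambda y_{i}-1)=\sum_{i}d(i)y_{i}.
\]
Isolated vertices have weight $1/\lambda$ and do not affect $s(F)$, so we add
them freely.

Suppose that $F$ has order $n-1$. Scale the Perron vector of $K_{1}\vee F$ so
that the new vertex has entry $1$. The other entries are then the weights of
$F$ at $\lambda=\mu(K_{1}\vee F)$, and their sum is $\lambda$. Hence
$\mu(K_{1}\vee F)$ is the root $\lambda>\mu(F)$ of
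\begin{equation}
\lambda^{2}-s_{\lambda}(F)=n-1,\label{root}
\end{equation}
whose left side is strictly increasing in $\lambda$. Also, if $H$ has weights
$\mathbf{x}$ and $F$ has weights $\mathbf{y}$ for the same $\lambda$, then
\begin{equation}
\frac{s(F)-s(H)}{\lambda}=\mathbf{x}^{T}(\lambda I-A_{H})\mathbf{y}
-\mathbf{x}^{T}(\lambda I-A_{F})\mathbf{y}=\mathbf{x}^{T}(A_{F}-A_{H}
)\mathbf{y}.\label{two}
\end{equation}

Write $C=C_{e}$, $S=S_{e}$, and set
\[
u=k-t,\qquad\Lambda=\lambda(\lambda+1),\qquad\gamma=\frac{\lambda+e}{\Lambda
},\qquad p^{\ast}=\frac{\lambda+1}{\lambda^{2}-e}.
\]
The leaves of $S$ have weight $p^{\ast}$ and its center has weight
$\lambda\gamma p^{\ast}$, so
\begin{equation}
s(S)=\frac{e(2\lambda+e+1)}{\lambda^{2}-e}.\label{sS}
\end{equation}
From now on $\mathbf{y}$ denotes the weights of $C$. They equal $a$ on $[t]$,
$b$ on $[k]\setminus[t]$, and $c$ at $k+1$, where
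\[
(\lambda+1)a=1+ta+ub+c,\qquad(\lambda+1)b=1+ta+ub,\qquad\lambda c=1+ta.
\]
With $\beta=b/\lambda$ these equations give
\begin{equation}
b-c=(u-1)\beta,\qquad0<a-b=\frac{c}{\lambda+1}\leq\frac{b}{\lambda+1}
<\beta,\qquad a-c<u\beta.\label{abc}
\end{equation}
With $z=\lambda-k+t+1$ they also give $a=(1+ta)(1/z+1/\Lambda)$, and so
\begin{equation}
s(C)=\Lambda a-\lambda-k-1,\qquad\frac{1}{a}=\lambda-k+1-\frac{z^{2}}
{\Lambda+z}.\label{sC}
\end{equation}
Formulas (\ref{sC}) remain valid for $t=k$, when $C=K_{k+1}$.

Call an edge \emph{inner} if it does not contain the vertex $1$. Let $e\geq3$,
and let $f$ be the number of inner edges of $C$. For such an edge $ij$ put
\[
\sigma_{ij}=y_{i}+y_{j}-y_{1},
\]
and let $\sigma$ be the average of these $f$ numbers. The star is obtained from
$C$ by replacing the inner edges with $f$ edges from $1$ to new vertices.
Therefore (\ref{two}) yields
\begin{equation}
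s(C)-s(S)=\lambda fp^{\ast}(\sigma-\gamma).\label{CS}
\end{equation}

We need two propositions. The first compares $C$ with $S$.

\begin{proposition}
\label{pro1}If $e=3$, then $s(C)>s(S)$ for all $\lambda>\mu(C)$. If $e\geq4$,
there is a number $\lambda_{e}>\mu(C)$ such that, for $\lambda>\mu(C)$, the
difference $s(C)-s(S)$ has the sign of $\lambda_{e}-\lambda$. Moreover, the
number
\begin{equation}
n_{e}=1+\lambda_{e}^{2}-\frac{e(2\lambda_{e}+e+1)}{\lambda_{e}^{2}-e}\label{ne}
\end{equation}
is at least $e+2$.
\end{proposition}

\begin{proof}
Let $A=A_{C}$ and let $\mathbf{d}$ be the degree vector of $C$. The entries of
$A\mathbf{d}-e\mathbf{1}$ are at least $\binom{k-1}{2}$ on $[k]$; if $t\geq1$,
the entry at $k+1$ is at least $-\binom{k-1}{2}$. As $k\geq3$, the vector
$\mathbf{g}=A^{2}\mathbf{d}-e\mathbf{d}$ is positive at every nonisolated
vertex. In particular, $\mu(C)>\sqrt{e}=\mu(S)$. Using $\lambda\mathbf{y}
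=\mathbf{1}+A\mathbf{y}$ twice, we find that
\[
(\lambda^{2}-e)s(C)=2e\lambda+\mathbf{d}^{T}\mathbf{d}+\mathbf{g}^{T}
\mathbf{y},
\]
and so, by (\ref{sS}),
\[
(\lambda^{2}-e)\left(  s(C)-s(S)\right)  =\mathbf{d}^{T}\mathbf{d}
-e(e+1)+\mathbf{g}^{T}\mathbf{y}.
\]
As $\lambda$ grows from $\mu(C)$ to infinity, $\mathbf{g}^{T}\mathbf{y}$
decreases strictly from infinity to $0$. The number $e(e+1)-\mathbf{d}
^{T}\mathbf{d}$ is twice the number of pairs of disjoint edges in $C$, so it is
zero for $e=3$ and positive for $e\geq4$. This proves the first two assertions.

Define $\kappa\geq k$ by $\kappa(\kappa-1)=2e$, and put $\theta=\kappa-k$, so
that $\theta(\kappa+k-1)=2t$. At $\lambda=\kappa$ we have
\[
\gamma=1/2,\qquad s(S)=(\kappa-1)(\kappa+2)/2,\qquad\lambda^{2}-s(S)=e+1.
\]
Thus, to prove $n_{e}\geq e+2$ it is enough to show that $s(C)\geq s(S)$ at
$\lambda=\kappa$.

If $t=0$, then $\sigma=b=1$. If $t=1$, then $\theta<2/5$ and $b\geq
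1/(1+\theta)$, so
\[
\sigma=2b-a\geq\frac{\lambda b}{\lambda+1}>\frac{3}{4}\cdot\frac{5}{7}>\frac
{1}{2}.
\]
In both cases (\ref{CS}) applies. If $t\geq2$, then $\theta\kappa>2$. The
Cauchy--Schwarz inequality for the positive definite matrix $\kappa I-A$ of
order $k+1$ gives $\mathbf{1}^{T}\mathbf{y}\geq(k+1)/(\kappa-2e/(k+1))$. Hence
\[
s(C)\geq\frac{2e}{\kappa-2e/(k+1)}=\frac{(\kappa-1)(k+1)}{2-\theta}
>\frac{(\kappa-1)(\kappa+2)}{2},
\]
because $(\kappa+2)(2-\theta)=2k+4-\theta\kappa<2k+2$.
\end{proof}

Call a graph \emph{shifted} if, whenever $ij$ is an edge, $i^{\prime}<i$ and
$i^{\prime}\neq j$, the pair $i^{\prime}j$ is also an edge. In such a graph, if
$ij$ is an edge with $i<j$, then $[i]\cup\{j\}$ is a clique. The second
proposition is the core of the paper.

\begin{proposition}
\label{pro2}Let $H$ be a shifted graph of size $e$, different from $C$ and $S$.
Let $\lambda\geq k$ and $\lambda>\mu(H)$, and suppose that the weights of $H$
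satisfy $1\geq x_{1}\geq x_{2}\geq\cdots$. Then
\[
s(H)<\max\{s(C),s(S)\}.
\]
\end{proposition}

\begin{proof}
Note that $k\geq3$ and $\lambda\geq k>\mu(C)>\mu(S)$. Let $l$ be the degree of
$1$ in $H$. The nonisolated vertices of $H$ are $1,\ldots,l+1$, and $l\geq k$
since $H\neq C$. Put $p=(1+x_{1})/\lambda$. For $2\leq i\leq l+1$ we have
\begin{equation}
x_{i}=p+\frac{1}{\lambda}\sum_{j\sim i,\ j\neq1}x_{j}\geq p.\label{xi}
\end{equation}

Every inner edge $ij$ of $H$ satisfies $x_{i}+x_{j}\leq2x_{1}\leq\lambda p$. As
$H$ is neither a star nor a clique, some inner edge has an end that is not
adjacent to all other vertices of $[l+1]$. This end has weight less than
$x_{1}$. Summing (\ref{xi}), we therefore get
\[
\lambda x_{1}=1+lp+\frac{1}{\lambda}\sum_{ij\text{ inner}}(x_{i}+x_{j})<1+ep.
\]
Adding $x_{1}$ to both sides gives $(\lambda+1)x_{1}<(\lambda+e)p$. Since
$x_{1}=\lambda p-1$, it follows that
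\begin{equation}
x_{1}/\lambda<\gamma p\qquad\text{and}\qquad p<p^{\ast}.\label{x1}
\end{equation}

We write every pair as $ij$ with $i<j$. Call $ij$ \emph{missing} if it is an
edge of $C$ but not of $H$, and \emph{surplus} if it is an edge of $H$ but not
of $C$. There are equally many pairs of the two kinds, and all missing pairs
are inner. By (\ref{two}),
\[
\Delta:=\frac{s(C)-s(H)}{\lambda}=\sum_{ij\text{ missing}}(x_{i}y_{j}
+x_{j}y_{i})-\sum_{ij\text{ surplus}}(x_{i}y_{j}+x_{j}y_{i}).
\]
We refer to the terms of these two sums as \emph{gains} and \emph{costs}. Call
a surplus edge $ij$ \emph{far} if $j$ is isolated in $C$. Its cost is
\begin{equation}
x_{i}/\lambda+x_{j}y_{i}\leq x_{1}/\lambda+y_{1}x_{k+1}.\label{far}
\end{equation}
Let $h$ be the number of far edges. There are at most $f$ missing pairs, so
$h\leq f$. We shall prove that
\begin{equation}
\Delta>hp(\sigma-\gamma).\label{goal}
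\end{equation}
This suffices. If $\sigma\geq\gamma$, then (\ref{goal}) gives $s(H)<s(C)$. If
$\sigma<\gamma$, it gives $\Delta>fp^{\ast}(\sigma-\gamma)$, and so $s(H)<s(S)$
by (\ref{CS}).\bigskip

\textbf{Case: }$t=0$

Here $y_{1}=\cdots=y_{k}=b=\sigma$ and every surplus edge is far, so $h\geq1$.
A missing pair gains at least $b(p+x_{k+1})$. Thus (\ref{goal}) follows from
(\ref{far}) and (\ref{x1}).\bigskip

From now on let $t\geq1$. Put $X=\{2,\ldots,t\}$ and $Y=\{t+1,\ldots,k\}$. The
inner edges of $C$ are of four types:
\[
\begin{array}{l|cccc}
\text{type} & XX & XY & YY & X\text{ to }k+1\\\hline
\text{number} & \binom{t-1}{2} & (t-1)u & \binom{u}{2} & t-1\\
\sigma_{ij} & a & b & 2b-a & c
\end{array}
\]
Hence $f=\binom{k-1}{2}+t-1$ and
\begin{equation}
f(a-\sigma)=u(k-2)(a-b)+(t-1)(a-c).\label{asig}
\end{equation}
Since $u(k+t-3)=(k-1)(k-2)-(t-1)(t-2)\leq2f$, inequalities (\ref{abc}) give
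\begin{equation}
0\leq a-\sigma\leq2\beta.\label{sig1}
\end{equation}
Also, $\sigma=2b-a$ if $t=1$, and $\sigma\leq b$ if $t=2$. Together with
$\sigma\leq a$, this shows that
\begin{equation}
\sigma-(2b-a)\leq\min\{t-1,2\}\,\beta.\label{sig2}
\end{equation}

Let $M$ be the set of missing pairs inside $[k]$, and let $d^{\prime}(i)$ be
the number of inner edges of $H$ at $i$. By (\ref{xi}), both ends of an inner
edge of $H$ have weight at least $p(\lambda+1)/\lambda$, and so $x_{i}-p\geq
d^{\prime}(i)p(\lambda+1)/\lambda^{2}$. For $ij\in M$ we have $\sigma_{ij}
\geq2b-a\geq\lambda b/(\lambda+1)$. Therefore
\begin{equation}
x_{i}\sigma_{ij}\geq p\left(  \sigma_{ij}+d^{\prime}(i)\beta\right)
\qquad\text{for }ij\in M.\label{bonus}
\end{equation}
Moreover, for $ij\in M$,
\begin{align}
x_{i}y_{j}+x_{j}y_{i}-ax_{k+1} &  =x_{i}y_{j}-(a-y_{i})x_{k+1}+y_{i}
(x_{j}-x_{k+1})\nonumber\\
&  \geq x_{i}\sigma_{ij}+b(x_{j}-x_{k+1}).\label{net}
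\end{align}

As $H$ is shifted and contains no $K_{k+1}$, the neighborhoods of $k$ and $k+1$
in $H$ are $[r]$ and $[r^{\prime}]$ for some $1\leq r^{\prime}\leq r\leq k-1$.
Each vertex of $[r]$ is adjacent to all other vertices of $[k]$. So every
$ij\in M$ has $i>r$ and $d^{\prime}(i)\geq r-1$. Every far edge $ij$ has
$i\leq r^{\prime}$.\bigskip

\textbf{Case: }$t\geq1$ \textbf{and} $r^{\prime}>t$

Here $u\geq2$, and all missing pairs lie in $M$ and have type $YY$. The surplus
edges are the $h$ far edges and the $r^{\prime}-t$ edges joining $k+1$ to the
vertices $i$ with $t<i\leq r^{\prime}$. Put
\[
\xi=\frac{1+x_{1}+\cdots+x_{k+1}}{\lambda+1}.
\]
For $t<i\leq r^{\prime}$, the edge $\{i,k+1\}$ costs
\[
cx_{i}+bx_{k+1}=c\xi+bx_{k+1}+(a-b)\sum_{j\sim i,\ j>k+1}x_{j}.
\]
Transfer each term $(a-b)x_{j}$ to the far edge $ij$. Since $y_{i}=b$, this far
edge still costs at most $x_{1}/\lambda+ax_{k+1}$. Each of the $r^{\prime}-t$
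other surplus edges now costs $c\xi+bx_{k+1}$.

Let $ij\in M$. The vertex $i$ is nonadjacent to at most $k-r\leq u-1$ other
vertices of $[k+1]$. These vertices lie on no far edge, so their weights are at
most $\xi$. Hence
\[
x_{i}\geq\left(  1-\frac{u-1}{\lambda+1}\right)  \xi>\left(  1-\frac
{u-1}{\lambda}\right)  \xi=\frac{c}{b}\,\xi.
\]
Thus the gain $b(x_{i}+x_{j})$ is strictly greater than $c\xi+bx_{k+1}$. On the
other hand, $d^{\prime}(i)\geq t$, so (\ref{net}), (\ref{bonus}) and
(\ref{sig2}) show that this gain is also at least $ax_{k+1}+p\sigma$. Matching
the missing pairs with the surplus edges, we obtain $\Delta>h(p\sigma
-x_{1}/\lambda)$. Now (\ref{goal}) follows from (\ref{x1}).\bigskip

\textbf{Case: }$t\geq1$ \textbf{and} $r^{\prime}\leq t$

Now all surplus edges are far, so $h\geq1$. The missing pairs are those of $M$
and the pairs $\{i,k+1\}$ with $r^{\prime}<i\leq t$. A pair of the latter kind
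gains $cx_{i}+ax_{k+1}$. For $r<j\leq k$ we have
\[
\lambda(x_{j}-x_{k+1})\geq\sum_{r^{\prime}<i\leq r}x_{i}.
\]
In view of (\ref{far}), (\ref{x1}) and (\ref{net}), it is enough to prove that
\begin{equation}
\sum_{ij\in M}x_{i}\sigma_{ij}+\beta|M|\sum_{r^{\prime}<i\leq r}x_{i}
+c\sum_{r^{\prime}<i\leq t}x_{i}\geq hp\sigma.\label{goal2}
\end{equation}

First let $r^{\prime}<i\leq\min\{r,t\}$. We claim that
\begin{equation}
x_{i}(c+\beta|M|)\geq p\sigma.\label{full}
\end{equation}
Put $Z=x_{2}+\cdots+x_{k}$. The ends of the pairs in $M$ have weight at most
$x_{i}$, so summing (\ref{xi}) over $2,\ldots,k$ gives
\[
(\lambda-k+2)Z\geq(k-1)\lambda p-2|M|x_{i}.
\]
Also $(\lambda+1)x_{i}\geq\lambda p+Z$, because $i\leq r$. Eliminating $Z$, we
get
\[
x_{i}\left(  1+\frac{2|M|}{(\lambda+1)(\lambda-k+2)}\right)  \geq\frac{\lambda
p}{\lambda-k+2}.
\]
Multiply by $c$ and recall that $\lambda-k+2\geq2$, $c/(\lambda+1)<\beta$ and
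$\lambda c=(\lambda-k+t+1)b$. As $t\geq i\geq2$, we find that
\[
x_{i}(c+\beta|M|)\geq pb\,\frac{\lambda-k+3}{\lambda-k+2}\geq pb\left(
1+\frac{1}{\lambda+1}\right)  \geq pa\geq p\sigma,
\]
which proves (\ref{full}).

The missing pairs not accounted for by (\ref{full}) form the set $N$ consisting
of $M$ and the pairs $\{i,k+1\}$ with $r<i\leq t$. By (\ref{bonus}) and
$x_{i}\geq p$, inequality (\ref{goal2}) will follow from
\begin{equation}
\sum_{ij\in N}(\sigma-\sigma_{ij})\leq\beta\sum_{ij\in M}d^{\prime
}(i).\label{goal3}
\end{equation}
We verify (\ref{goal3}) in three ranges of $r$.\medskip

\emph{Suppose that }$r\geq t$. Then $N=M$, all its pairs have type $YY$, and
$d^{\prime}(i)\geq t-1$ for each of them. So (\ref{goal3}) follows from
(\ref{sig2}).\medskip

\emph{Suppose that }$3\leq r<t$. Then $d^{\prime}(i)\geq2$ for all $ij\in M$.
Pairs of type $XX$ or $YY$ satisfy $\sigma-\sigma_{ij}\leq d^{\prime}(i)\beta$
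by (\ref{sig1}) and (\ref{sig2}). Group the other pairs of $N$ by their smaller
end $i$, where $r<i\leq t$. The group of $i$ consists of $\{i,k+1\}$ and $g$
pairs of type $XY$, where $1\leq g\leq u$. By (\ref{abc}), it contributes at
most $(g+u)\beta$ to the left side of (\ref{goal3}). It contributes
$gd^{\prime}(i)\beta$ to the right side. If $g=u$, then $gd^{\prime}(i)\geq
g+u$. If $g<u$, then $i$ is adjacent to $k-g$; since $t\geq4$, we get
$d^{\prime}(i)\geq k-g-2\geq u-g+2$. Hence again
\[
gd^{\prime}(i)\geq g+g(u-g+1)\geq g+u.
\]

\emph{Suppose that }$r\leq2$\emph{ and }$r<t$. Let $E$ be the set of edges of
$H$ inside $\{r+1,\ldots,k\}$; none of them contains $k$. All pairs $ik$ with
$r<i<k$ belong to $M$, so
\[
\sum_{ij\in M}d^{\prime}(i)\geq\sum_{r<i<k}d^{\prime}(i)\geq2|E|+(r-1)(k-3).
\]
The inner edges of $C$ outside $N$ are those of $E$ and, if $r=2$, the pairs
$2j$ with $3\leq j\leq k+1$. The numbers $\sigma-\sigma_{ij}$ sum to zero over
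all inner edges of $C$, and $\sigma_{ij}\leq a$. So, by (\ref{sig1}), the left
side of (\ref{goal3}) is at most $2\beta|E|+(r-1)T$, where
\[
T=\sum_{j=3}^{k+1}(\sigma_{2j}-\sigma).
\]
It remains to show that $T\leq(k-3)\beta$ when $r=2$, and hence $t\geq3$. By
(\ref{asig}),
\begin{align*}
T &  =(k-1)(a-\sigma)-u(a-b)-(a-c)\\
&  =\left(  \frac{(k-1)(k-2)}{f}-1\right)  u(a-b)+\left(  \frac{(k-1)(t-1)}
{f}-1\right)  (a-c).
\end{align*}
The first coefficient in large parentheses lies in $[0,1]$. If the second is
nonpositive, then $T\leq u\beta\leq(k-3)\beta$. Otherwise (\ref{abc}) gives
\[
T\leq\left(  \frac{(k-1)(k+t-3)}{f}-2\right)  u\beta=\frac{(t-1)u}
{f}\,(k-3)\beta\leq(k-3)\beta.
\]
This proves (\ref{goal3}), and with it the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $G$ have maximum spectral radius $\lambda$ among the connected graphs of
order $n$ and size $n-1+e$. Label its vertices $0,1,\ldots,n-1$ so that its
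Perron vector satisfies $1=x_{0}\geq x_{1}\geq\cdots\geq x_{n-1}$.

We first recall the reduction of Brualdi and Solheid \cite{BrSo86}. If an edge
$ij$ is replaced by a nonedge $ij^{\prime}$ with $x_{j^{\prime}}\geq x_{j}$,
then the Rayleigh quotient of $\mathbf{x}$ does not decrease, while
$\mathbf{x}$ is no longer an eigenvector to $\lambda$. So the spectral radius
increases. If some vertex $i\neq0$ were not adjacent to $0$, we could replace
the first edge of a shortest path from $i$ to $0$ by the edge joining $i$ to
$0$, and the graph would stay connected. Thus $G=K_{1}\vee H$ with $H=G-0$.
Replacements inside $H$ preserve connectivity, so $H$ is shifted. Its weights
at $\lambda$ are $x_{1},\ldots,x_{n-1}$.

If $e\leq3$, the only shifted graphs are $C$ and $S$. They coincide for
$e\leq2$. For $e=3$, Proposition \ref{pro1} and (\ref{root}) show that $H=C$.

Let $e\geq4$, and assume that $H$ is neither $C$ nor $S$. We have $\lambda
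\geq\mu(D_{n,e})\geq k$, because $D_{n,e}$ contains $K_{k+1}$. By (\ref{root}),
$s(H)\geq s(C)$. Proposition \ref{pro2} now gives
\[
s(S)>s(H)\geq s(C),
\]
and so $\lambda>\lambda_{e}$ by Proposition \ref{pro1}. Consequently,
\[
n-1=\lambda^{2}-s(H)>\lambda^{2}-s(S)>n_{e}-1\geq e+1.
\]
Therefore $V_{n,e}$ exists, and $\mu(V_{n,e})>\lambda$ by (\ref{root}). This
contradiction shows that $G$ is $D_{n,e}$ or $V_{n,e}$.

Finally, by (\ref{root}) and (\ref{ne}), the difference $\mu(D_{n,e}
)-\lambda_{e}$ has the sign of $n-n_{e}$. Hence, at $\lambda=\mu(D_{n,e})$, the
difference $s(S)-s(C)$ has this sign too. By (\ref{root}), so does
$\mu(V_{n,e})-\mu(D_{n,e})$ whenever $V_{n,e}$ exists. This gives
\emph{(i)--(iii)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Write $\varepsilon(G)=\mu(G)-2m/n$ and $q^{\ast}=\lceil n/2\rceil+1$. We begin
with pineapples. Note that $P_{n,q}=D_{n,e}$ for $e=\binom{q-1}{2}$. Putting
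$\mu(P_{n,q})=q-1+\tau_{q}$, we have
\begin{equation}
\varepsilon(P_{n,q})=\frac{(q-3)(n-q)}{n}+\tau_{q},\qquad\mu(P_{n,q}
)^{2}=n-1+\frac{2e}{1+\tau_{q}},\label{pine}
\end{equation}
where the second equation is (\ref{root}). It shows that $\tau_{q}$ is the only
nonnegative root of
\[
\varphi_{q}(\tau)=\tau\left(  \tau^{2}+(2q-1)\tau+q^{2}-n\right)  -(n-q).
\]
For $\tau\geq0$, the value $\varphi_{q}(\tau)$ has the sign of $\tau-\tau_{q}$
and increases with $q$. Thus $\tau_{q}$ decreases strictly with $q$. If
$n\geq11$, then
\[
\varphi_{q^{\ast}}(1.1/n)\leq\varphi_{(n+3)/2}(1.1/n)<2.05+4/n-0.225n<0,
\]
and for $n=10$ we check directly that $\varphi_{6}(0.11)<0$. Hence
\begin{equation}
\tau_{q^{\ast}}>1.1/n.\label{tau}
\end{equation}

Let $G$ maximize $\varepsilon$ among the connected graphs of order $n$, and let
$n-1+e$ be its size. Set $\nu=2e/n$ and $\lambda_{0}=(n+2)/4+\nu$. Since
$\varepsilon(G)\geq\varepsilon(P_{n,q^{\ast}})>((n-3)^{2}-1)/(4n)$, we have
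$\mu(G)>\lambda_{0}$. Also, as $(n+2)^{2}\geq16(n-1)$,
\begin{equation}
\lambda_{0}^{2}-(n-1)\geq e\left(  1+\frac{2+2\nu}{n}\right)  .\label{l0}
\end{equation}
By Theorem \ref{th1}, if $G\neq P_{n,q^{\ast}}$, then one of the following
cases occurs.\bigskip

\textbf{Case: }$G=V_{n,e}$ \textbf{with} $e\geq1$

Here $\nu<2$. From $(n+2)^{2}\geq24(n-4)$ we get $\lambda_{0}^{2}
-e\geq3n/2-6+\nu+\nu^{2}$. Hence, using $n\geq10$,
\begin{align*}
&  \left(  1+\frac{2+2\nu}{n}\right)  (\lambda_{0}^{2}-e)-(2\lambda
_{0}+e+1)\\
&  \qquad\geq n\left(  1-\frac{\nu}{2}\right)  -8-\nu+\nu^{2}+(1+\nu)\left(
3-\frac{12-2\nu}{n}\right) \\
&  \qquad\geq1.2\nu^{2}-4\nu+3.8>0.
\end{align*}
By (\ref{l0}) and (\ref{sS}), this means that $\lambda_{0}^{2}-s_{\lambda_{0}
}(S)>n-1$. So $\mu(G)<\lambda_{0}$ by (\ref{root}), a contradiction.\bigskip

\textbf{Case: }$G=D_{n,e}$ \textbf{with} $0<t<k$

Put $j=n-k-2\geq0$. Keep $k$ fixed, let $t$ range over the real interval
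$[0,k]$, and set
\[
\lambda=\varepsilon(G)+\frac{2}{n}\left(  n-1+\binom{k}{2}+t\right)  .
\]
Throughout this interval $\lambda\geq\mu(P_{n,k+1})\geq\max\{k,\sqrt{n-1}\}$;
in particular, $\Lambda>j$. For integer $t$, formulas (\ref{sC}) show that
$\lambda^{2}-s(C)-(n-1)$ and
\[
R(t)=\frac{j}{\Lambda-j}+\frac{z^{2}}{\Lambda+z}-(\lambda-k)
\]
have opposite signs or vanish together. The values $t=0$ and $t=k$ correspond
to $P_{n,k+1}$ and $P_{n,k+2}$. So $R(0)\leq0$ and $R(k)\leq0$, while $R$
vanishes at the value of $t$ belonging to $G$.

We get a contradiction by showing that $R$ is strictly convex. The term
$j/(\Lambda-j)$ is convex in $\lambda$, and $\lambda$ is linear in $t$ with
slope $\eta=2/n$. Put $B=\Lambda+z$. Then $z^{\prime}=1+\eta$, $B^{\prime
}=2\eta(\lambda+1)+1$, and
\[
\left(  \frac{z^{2}}{B}\right)  ^{\prime\prime}=\frac{2}{B}\left(  \left(
1+\eta-\frac{zB^{\prime}}{B}\right)  ^{2}-\eta^{2}\frac{z^{2}}{B}\right)  .
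\]
Since $0<z\leq\lambda+1$, we have $z^{2}\leq B$ and $2\eta z<\lambda$. The
latter inequality gives $zB^{\prime}<B$. So the second derivative is
positive.\bigskip

\textbf{Case: }$G=P_{n,q}$ \textbf{with} $q\neq q^{\ast}$

The product $(q-3)(n-q)$ is maximal at $q^{\ast}$ and $\tau_{q}$ decreases with
$q$. Hence $q<q^{\ast}$, that is, $w=n-2q\geq-1$. Since $4(q-3)(n-q)=(n-3)^{2}
-(w+3)^{2}$, it follows from (\ref{pine}) and (\ref{tau}) that
\[
\tau_{q}>K/n,\qquad\text{where }K=1.1+\left\lfloor (w+3)^{2}/4\right\rfloor .
\]
By (\ref{l0}) we have $\mu(G)^{2}>n-1+e$, so (\ref{pine}) gives $\tau_{q}<1$,
and thus $K<n$. Moreover, $\varphi_{q}(K/n)<0$, which implies that
\begin{equation}
K\left(  \frac{(n-w)^{2}}{4}-n+K\left(  1-\frac{w+1}{n}\right)  \right)
-\frac{n(n+w)}{2}<0.\label{last}
\end{equation}
For $n\geq10$, the left side of (\ref{last}) is bounded from below as follows:
\[
\begin{array}{r|r|l}
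w & K & \text{lower bound}\\\hline
-1 & 2.1 & 0.025n^{2}-0.55n+4.9\\
0 & 3.1 & 0.275n^{2}-3.1n+8.6\\
1 & 5.1 & 0.775n^{2}-8.15n+22\\
2 & 7.1 & 1.275n^{2}-15.2n+42\\
\geq3 & \geq10.1 & 0.455n^{2}-10.1n+57.5
\end{array}
\]
In the last row we used $n>K>(w+3)^{2}/4\geq3w$. This bounds the left side from
below by $10.1(n^{2}/9-n+5.7)-2n^{2}/3$. All five polynomials are positive for
$n\geq10$, contradicting (\ref{last}). Therefore $G=P_{n,q^{\ast}}$.
\end{proof}

\section{Concluding remarks}

The threshold in Theorem \ref{th1} is easy to compute: $\lambda_{e}$ is the
value of $\lambda>\mu(C)$ at which the expressions (\ref{sS}) and (\ref{sC})
for $s(S)$ and $s(C)$ agree. For $e=\binom{k}{2}$ with $k\geq4$, equation
(\ref{CS}) gives $\lambda_{e}=(k-1)^{2}/(k-3)$, and so
\[
n_{e}=1+\frac{(k-1)^{4}}{(k-3)^{2}}-\frac{k(k-3)}{2}.
\]
This is the case solved by Bell \cite{Bel91}; for instance, $n_{6}=80$ and
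$n_{10}=60$.

The condition $n\geq10$ in Theorem \ref{th2} cannot be weakened to $n\geq9$,
since $\varepsilon(P_{9,5})>1.11>\varepsilon(P_{9,6})$.

The proof of Theorem \ref{th1} depends on the dominating vertex of an extremal
graph. It therefore does not apply to the corresponding problems for connected
bipartite graphs or for connected $K_{r+1}$-free graphs of given order and
size, which we have not addressed.

\end{document}
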